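# From benchmark sets to update rules: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bielecki, Cialenco and Pitera showed that time consistency with respect to a family of benchmark sets is always time consistency with respect to an update rule. We give a short, self-contained proof. Each single benchmark defines an elementary update rule, and the supremum of these rules is the required one. The proof needs no monotonicity of the risk or performance measure and no structure on the benchmark sets. We also correct an indexing error in the original construction and show that the corrected rule equals ours.

## 1. The theorem and its history

### Setting

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t=0}^T,P)$ be a filtered probability space. Fix $p\in\{0,1,\infty\}$ and write $L^p=L^p(\mathcal F_T)$. Let $\bar L^0_t$ be the set of $\mathcal F_t$-measurable random variables with values in $[-\infty,\infty]$. Relations between random variables or events hold almost surely, and $0\cdot(\pm\infty)=0$.

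Every family in $\bar L^0_t$ has a least upper bound, its essential supremum [5, Appendix A.5]. This operation commutes with restriction to an event of $\mathcal F_t$, and the empty family has supremum $-\infty$. Apart from this, we use only elementary properties of conditional expectation.

A map $f$ from $L^p$ or $\bar L^0_s$ (with $s\ge t$) into $\bar L^0_t$ is *local* if $1_Bf(u)=1_Bf(1_Bu)$ for all $u$ and all $B\in\mathcal F_t$. Equivalently,
$$
u=v\text{ on }B\in\mathcal F_t\quad\Longrightarrow\quad f(u)=f(v)\text{ on }B .
$$
It is *monotone* if $u\le v$ implies $f(u)\le f(v)$. The following definitions are those of [1].

- A *dynamic LM-measure* is a family of local monotone maps $\varphi_t:L^p\to\bar L^0_t$.
- An *update rule* is a family of maps $\mu_{t,s}:\bar L^0_s\times L^p\to\bar L^0_t$, $t<s$, that are local and monotone in the first argument. It is *$X$-invariant* if it does not depend on the second argument, which we then omit.
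- A *family of benchmark sets* consists of sets $\mathcal Y_s\subseteq L^p$ with $0\in\mathcal Y_s$ and $\mathcal Y_s+\mathbb R=\mathcal Y_s$.

The family $\varphi$ is *acceptance time consistent with respect to $\mathcal Y$* if, for all $t<s$, $X\in L^p$ and $Y\in\mathcal Y_s$,
$$
\varphi_s(X)\ge\varphi_s(Y)\quad\Longrightarrow\quad\varphi_t(X)\ge\varphi_t(Y).\tag{B}
$$
(Allowing $t=s$ adds nothing.) It is *$\mu$-acceptance time consistent* if, for all $t<s$, $X\in L^p$ and $m\in\bar L^0_s$,
$$
\varphi_s(X)\ge m\quad\Longrightarrow\quad\varphi_t(X)\ge\mu_{t,s}(m,X).\tag{U}
$$
The *rejection* versions are obtained by reversing all the inequalities.

### Previous work

Benchmark consistency is due to Tutsch [3]; see also Acciaio and Penner [4]. Update rules in the sense of (U) were introduced by Bielecki, Cialenco and Pitera [1] and are the basis of their survey [2]. The main structural result of [1] says that their framework contains Tutsch's. We use the numbering of the arXiv version dated January 30, 2017.

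> **[1, Proposition 3.9].** For every dynamic LM-measure $\varphi$ and every family of benchmark sets $\mathcal Y$, there is an update rule $\mu$ such that $\varphi$ is acceptance (resp. rejection) time consistent with respect to $\mathcal Y$ if and only if it is $\mu$-acceptance (resp. $\mu$-rejection) time consistent.

Since $\mu$ may depend on $\varphi$, the bare existence claim has an uninformative solution: in the acceptance case, take $\mu\equiv-\infty$ if (B) holds and $\mu\equiv+\infty$ if it fails. The substance of the result is an explicit $X$-invariant rule, built only from the values of $\varphi$ on the benchmarks. We prove it in that form.

The only earlier proof I know is in [1, Appendix A.2]. It has four steps:

1. Localize (B) to events of $\mathcal F_t$.
2. Enlarge the benchmark sets by pasting, and argue that this does not change (B).
3. Define the rule by two nested essential suprema, over events and over the enlarged benchmarks admissible on each event. Prove locality by pasting benchmarks and comparing the resulting index sets. This is the longest step.
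4. Conclude with the dynamic programming form of (U), [1, Proposition 3.6].

Gérard, De Lara and Chancelier [6] prove a related factorization theorem in which all positions are compared with one another. It treats neither general benchmark sets nor locality.

### What is new

We treat one benchmark at a time, on a single explicitly given event. Locality then follows from the identity
$$
1_B\,P(D\mid\mathcal F_t)=P(B\cap D\mid\mathcal F_t),\qquad B\in\mathcal F_t.\tag{1}
$$
This removes the enlargement of the benchmark sets, the supremum over events and the comparison of index sets. We keep one idea from Step 1 of [1], the pasted position $1_AX+1_{A^c}Y$. Taking a supremum of step functions is the standard way to construct a least monotone majorant, and our rule is a conditional version of it.

Section 2 is the complete proof and uses no result of [1]. Sections 3 and 4 are complements.

## 2. The proof

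**Theorem 1.** *Let $\varphi_t:L^p\to\bar L^0_t$ be local maps, and let $\mathcal Y_s\subseteq L^p$ be arbitrary sets. For $t<s$, $Y\in\mathcal Y_s$ and $m\in\bar L^0_s$, put*
$$
A_Y(m)=\big\{P\big(m<\varphi_s(Y)\mid\mathcal F_t\big)=0\big\},\qquad
\sigma_Y(m)=\begin{cases}\varphi_t(Y)&\text{on }A_Y(m),\\-\infty&\text{elsewhere,}\end{cases}
$$
*and*
$$
\mu_{t,s}(m)=\operatorname*{ess\,sup}_{Y\in\mathcal Y_s}\sigma_Y(m).\tag{2}
$$
*Then $\mu$ is an $X$-invariant update rule, and* (B) *is equivalent to* (U). *The same holds for rejection consistency, with $<$, $-\infty$, $\operatorname{ess\,sup}$ in these formulas replaced by $>$, $+\infty$, $\operatorname{ess\,inf}$.*

In words, $\mu_{t,s}(m)$ is the best present value of a benchmark whose future value is conditionally certain to be at most $m$.

*Proof.* Fix $t<s$.

*$\mu$ is an update rule.* Increasing $m$ enlarges the event $A_Y(m)\in\mathcal F_t$. By (1), for $B\in\mathcal F_t$ the event $B\cap A_Y(m)$ depends only on the restriction of $m$ to $B$. So each $\sigma_Y$ is monotone and local, and hence so is their essential supremum.

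*(U) implies (B).* Let $\varphi_s(X)\ge\varphi_s(Y)$ with $Y\in\mathcal Y_s$, and take $m=\varphi_s(Y)$. Then $A_Y(m)=\Omega$, so
$$
\varphi_t(X)\ge\mu_{t,s}(m)\ge\sigma_Y(m)=\varphi_t(Y).
$$

*(B) implies (U).* Let $\varphi_s(X)\ge m$. Fix $Y\in\mathcal Y_s$, and put $A=A_Y(m)$ and $X'=1_AX+1_{A^c}Y\in L^p$. By (1), the event $A\cap\{m<\varphi_s(Y)\}$ is null. Since $A\in\mathcal F_s$, locality of $\varphi_s$ gives
$$
\varphi_s(X')=\varphi_s(X)\ge m\ge\varphi_s(Y)\ \text{ on }A,\qquad
\varphi_s(X')=\varphi_s(Y)\ \text{ on }A^c .
$$
By (B), $\varphi_t(X')\ge\varphi_t(Y)$. By locality of $\varphi_t$, we have $\varphi_t(X)=\varphi_t(X')$ on $A$. Hence $\varphi_t(X)\ge\sigma_Y(m)$. Taking the supremum over $Y$ gives (U).

*Rejection.* Apply the acceptance case to the local maps $-\varphi_t$, obtaining a rule $\nu$. Then $m\mapsto-\nu_{t,s}(-m)$ is the stated rejection rule. ∎

## 3. Identifying the rule

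In this section $\mu$ is the acceptance rule (2).

### An intrinsic description

**Proposition 2.** *The rule $\mu$ is the least $X$-invariant update rule $\nu$ such that $\nu_{t,s}(\varphi_s(Y))\ge\varphi_t(Y)$ for all $t<s$ and $Y\in\mathcal Y_s$.*

*Proof.* The rule $\mu$ has this property because $A_Y(\varphi_s(Y))=\Omega$. Suppose that $\nu$ has it. On $A_Y(m)$ we have $m=m\vee\varphi_s(Y)$, so on that event
$$
\nu_{t,s}(m)=\nu_{t,s}\big(m\vee\varphi_s(Y)\big)\ge\nu_{t,s}(\varphi_s(Y))\ge\varphi_t(Y).
$$
Thus $\nu_{t,s}\ge\sigma_Y$ for every $Y\in\mathcal Y_s$. ∎

### Comparison with the original construction

For $\mathcal Z\subseteq L^p$, put
$$
\mu^{\mathcal Z}_{t,s}(m)=\operatorname*{ess\,sup}_{A\in\mathcal F_t}\Big[1_A\operatorname{ess\,sup}\{\varphi_t(Z):Z\in\mathcal Z,\ \varphi_s(Z)\le m\text{ on }A\}+1_{A^c}(-\infty)\Big].
$$
The rule printed in [1] is $\mu^{\mathcal Z}_{t,s}$ with
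$$
\mathcal Z=\widehat{\mathcal Y}_s=\{1_BY_1+1_{B^c}Y_2:\ Y_1,Y_2\in\mathcal Y_s,\ B\in\mathcal F_s\}.
$$
The argument in Step 2 of [1], however, covers only $B\in\mathcal F_t$. The difference matters.

**Example 3.** Let $T=1$, let $\Omega$ consist of two equally likely points, and let $\mathcal F_0$ be trivial and $\mathcal F_1=2^\Omega$. Take the dynamic LM-measure $\varphi_t(X)=(E[X\mid\mathcal F_t])^+$ and the benchmark sets $\mathcal Y_s=\mathbb R$.

Condition (B) says that $X^+\ge c^+$ implies $(EX)^+\ge c^+$. This is trivial for $c\le0$. For $c>0$ it holds because $X^+\ge c$ forces $X\ge c$.

Now take $X=(2,-2)$ and $Z=(2,0)\in\widehat{\mathcal Y}_1$. Then $\varphi_1(X)=\varphi_1(Z)$, so
$$
\mu^{\widehat{\mathcal Y}_1}_{0,1}(\varphi_1(X))\ge\varphi_0(Z)=1>0=\varphi_0(X).
$$
Thus (B) holds, but (U) fails for the printed rule.

The natural correction is to paste only along events of $\mathcal F_t$. This gives exactly our rule.

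**Proposition 4.** *Fix $t<s$. Suppose that $\mathcal Y_s\subseteq\mathcal Z$, and that every $Z\in\mathcal Z$ has the form $\sum_i1_{B_i}Y_i$, where $Y_i\in\mathcal Y_s$ and $(B_i)$ is a finite $\mathcal F_t$-measurable partition of $\Omega$. Then $\mu^{\mathcal Z}_{t,s}=\mu_{t,s}$.*

*Proof.* Choosing $Z=Y$ and $A=A_Y(m)$ shows that $\mu^{\mathcal Z}_{t,s}(m)\ge\sigma_Y(m)$ for every $Y\in\mathcal Y_s$.

Conversely, let $Z=\sum_i1_{B_i}Y_i$ satisfy $\varphi_s(Z)\le m$ on $A\in\mathcal F_t$. By locality, $\varphi_s(Y_i)\le m$ on $A\cap B_i$, so $A\cap B_i\subseteq A_{Y_i}(m)$ by (1). Hence $\varphi_t(Z)=\varphi_t(Y_i)\le\mu_{t,s}(m)$ on each $A\cap B_i$. Therefore $\varphi_t(Z)\le\mu_{t,s}(m)$ on $A$. ∎

**Remark.** Step 3 of [1] announces a *projective* rule, which in particular would fix all constants. That step proves only $X$-invariance, and the proposition does not assert projectivity. In fact projectivity cannot be required. On $L^1$, the measure $\varphi_t(X)=E[X\mid\mathcal F_t]+t$ satisfies (B) for every $\mathcal Y$, while (U) with $X=0$ forces $\mu_{0,1}(1,0)\le0$.

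## 4. The weak rule and its dual representation

For $m\in\bar L^0_T$, let $\operatorname{ess\,inf}_t m$ be the largest element of $\bar L^0_t$ below $m$, and let $\operatorname{ess\,sup}_t m$ be the smallest one above $m$; see [7] and [1, Remark A.5]. These are the rules that define weak time consistency in [1].

Formula (2) recovers them. Suppose that $\mathcal Y_s=\mathbb R$ and that $\varphi_s(c)=\varphi_t(c)=c$ for all constants $c$. For $m\in\bar L^0_s$, write $e=\operatorname{ess\,inf}_t m$. Each $\sigma_c(m)$ is $\mathcal F_t$-measurable and at most $m$, so $\mu_{t,s}(m)\le e$. By (1), $\{e\ge c\}\subseteq A_c(m)$ for each rational $c$, so $\mu_{t,s}(m)\ge e$. The rejection case is symmetric.

The other long proof in [1] is that of the dual representation below. It uses conditional quantiles, a limiting argument and a separate treatment of infinite values. We keep its normalized indicator densities, but use the complements of the events $A_c(m)$ in place of quantiles. A related representation for real-valued variables appears in [8, Appendix A].

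As in [1], let $E[W\mid\mathcal F_t]=E[W^+\mid\mathcal F_t]-E[W^-\mid\mathcal F_t]$, with $\infty-\infty=-\infty$. Let $P_t=\{Z\in L^0:Z\ge0,\ E[Z\mid\mathcal F_t]=1\}$.

**Proposition 5** ([1, Proposition 4.4]). *For every $m\in\bar L^0_T$,*
$$
\operatorname{ess\,inf}_t m=\operatorname*{ess\,inf}_{Z\in P_t}E[Zm\mid\mathcal F_t],\qquad
\operatorname{ess\,sup}_t m=\operatorname*{ess\,sup}_{Z\in P_t}E[Zm\mid\mathcal F_t].
$$

*Proof.* Taking positive and negative parts shows that $E[\,\cdot\mid\mathcal F_t]$ is monotone and local, and that $E[Zk\mid\mathcal F_t]=k$ for $Z\in P_t$ and $k\in\bar L^0_t$.

Let $e$ and $r$ be the left and right sides of the first identity. Since $Zm\ge Ze$ for every $Z\in P_t$, we have $r\ge e$.

For rational $c$, put $D=\{m<c\}$, $\pi=P(D\mid\mathcal F_t)$ and $B=\{\pi>0\}$. By (1), $D\subseteq B$. Let $Z=1_D/\pi$ on $B$ and $Z=1$ elsewhere. Then $Z\in P_t$ and $Zm\le Zc$ on $B$, so
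$$
r\le E[Zm\mid\mathcal F_t]\le c\quad\text{on }B\supseteq\{m<c\}.
$$
As $c$ is an arbitrary rational, $r\le m$. Since $r$ is $\mathcal F_t$-measurable, $r\le e$.

Reversing the inequalities between $m$, $c$, $e$ and $r$, with $D=\{m>c\}$, proves the second identity. ∎
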